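\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A third-moment second-order Poincar\'e inequality]{A third-moment second-order Poincar\'e inequality: Berry-Esseen bounds for Rademacher functionals and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kolmogorov distance between a functional of a general Rademacher sequence and a Gaussian random variable is bounded in terms of only the third moments of its first- and second-order discrete gradients. For linear functionals the bound is the classical Berry-Esseen inequality. There are versions for $2+\eps$ moments, for arbitrary product spaces and for Poisson processes. The proof uses Stein's method with random test functions. Applications include a third moment theorem for increasing supermodular functionals. We also determine the exact order of the normal approximation error for degree counts in the Erd\H{o}s-R\'enyi random graph, uniformly in all parameters.
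\end{abstract}

\maketitle

\section{Introduction}

A second-order Poincar\'e inequality controls the distance between a functional of independent inputs and a Gaussian random variable by moments of the first two derivatives of the functional. Such inequalities go back to \cite{Cha09} for Gaussian inputs and to \cite{LPS} for Poisson processes. For Rademacher sequences the first one is due to Krokowski, Reichenbachs and Th\"ale \cite[Theorem 4.1]{KRT}.

To describe what is known, let $(X_k)_{k\in\N}$ be independent with $P(X_k=1)=p_k\in(0,1)$ and $P(X_k=-1)=q_k:=1-p_k$. Let $F$ be a functional of this sequence with mean zero and variance one, and let $F_k^\pm$ be its value when $X_k$ is set to $\pm1$. We put $\lambda_k:=p_kq_k$ and $\partial_kF:=F_k^+-F_k^-$, so that the usual discrete gradient is $D_k=\sqrt{\lambda_k}\,\partial_k$. Writing $\|\cdot\|_r$ for the $L^r$-norm, define
\begin{gather*}
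B_1:=\sum_{j,k,\ell}\lambda_j\lambda_k\lambda_\ell\,\|\partial_jF\,\partial_kF\|_2\,\|\partial_\ell\partial_jF\,\partial_\ell\partial_kF\|_2\,,\qquad
B_2:=\sum_{j,k,\ell}\lambda_j\lambda_k\lambda_\ell\,\|\partial_\ell\partial_jF\,\partial_\ell\partial_kF\|_2^2\,,\\
B_3:=\sum_k\lambda_k\|\partial_kF\|_4^4\,,\qquad
B_4:=\sum_{k,\ell}\lambda_k\lambda_\ell\|\partial_kF\|_4^2\|\partial_\ell\partial_kF\|_4^2\,,\qquad
B_5:=\sum_{k,\ell}\lambda_k\lambda_\ell\|\partial_\ell\partial_kF\|_4^4\,,
\end{gather*}
and the Lyapunov sum $A:=\sum_k\lambda_k\|\partial_kF\|_3^3$. Let $N$ be a standard Gaussian random variable with distribution function $\Phi$, and let $d_K(F,N):=\sup_y|P(F\le y)-\Phi(y)|$. Throughout, $c$, $C$ and the constants implicit in $\cO(\cdot)$ are positive and absolute.

The bound for $d_K(F,N)$ in \cite{KRT} consists of $\sqrt{B_1},\dots,\sqrt{B_5}$, of $A$, and of a seventh term involving higher moments. Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite{ERTZ} reduced it to
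\begin{equation}\label{eq:old}
d_K(F,N)\le C\big(\sqrt{B_1}+\sqrt{B_2}+\sqrt{B_3}+\sqrt{B_4}+\sqrt{B_5}\,\big)\,,
\end{equation}
which is the best inequality of this type known to us. The recent Poisson bound of Trauthwein and Yukich \cite{TY} has five analogous terms. All of them involve fourth moments, so \eqref{eq:old} does not contain the Berry-Esseen theorem. For example, take a symmetric Rademacher sum with one coefficient $n^{-1/6}$ and $n$ coefficients of order $n^{-1/2}$. Then \eqref{eq:old} is of order $n^{-1/3}$, whereas $A$ is of order $n^{-1/2}$. The need for fourth moments is a recognized limitation of the Malliavin-Stein method, see the discussion of random sums in \cite{Dob}. Third moments are known to suffice under structural assumptions, such as a dominant linear part \cite{Fri}, local dependence \cite{CS} or weak dependence of a stationary sequence \cite{Jir}.

Our main result, Theorem \ref{thm:main} below, requires no such structure. It shows that
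\begin{equation}\label{eq:third}
d_K(F,N)\le C\Big(A+\sum_{k,\ell}\lambda_k\lambda_\ell\,\|\partial_\ell F\|_3\,\|\partial_\ell\partial_kF\|_3\,\big(\|\partial_kF\|_3+\|\partial_\ell\partial_kF\|_3\big)\Big)\,,
\end{equation}
and gives a corresponding bound under $2+\eps$ moments. For linear $F$ the double sum vanishes and \eqref{eq:third} is the Berry-Esseen theorem. Theorem \ref{thm:main} also shows that
\begin{equation}\label{eq:fourth}
d_K(F,N)\le C\big(\sqrt{B_1}+\sqrt{B_2}+\min\{A,\sqrt{B_3}\}\big)\,.
\end{equation}
Thus $B_4$ and $B_5$ can be deleted from \eqref{eq:old}, and $\sqrt{B_3}$ can be replaced by $A$. Up to the value of $C$, which we do not compute, \eqref{eq:fourth} implies the inequalities of \cite{KRT} and \cite{ERTZ} for every $F$.

\medskip

Both estimates come from one abstract bound, Proposition \ref{prop:abstract}. Our first application of it is a \emph{third moment theorem}. We call $F$ increasing and supermodular if $\partial_kF\ge0$ and $\partial_\ell\partial_kF\ge0$ for all $k,\ell$. Every polynomial with non-negative coefficients in the indicators $\1_{\{X_k=1\}}$ has this property, whatever its degree. In particular, so does the number of copies of an arbitrary graph in a random graph with independent edges.

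\begin{theorem}\label{thm:monotone}
Let $F\in L^3$ be increasing and supermodular with $\E[F]=0$ and $\E[F^2]=1$. Then $d_K(F,N)\le C(|\E[F^3]|+A)$. If $p_k\le\bar p<1/2$ for all $k$, then
\[
d_K(F,N)\le\frac{C}{1-2\bar p}\,\E[F^3]\,.
\]
\end{theorem}

Consider, for instance, the number of triangles in the Erd\H{o}s-R\'enyi graph $G(n,p)$ with $p\le1/3$. Its variance is of order $n^3p^3(1+np^2)$. Counting triples of triangles that are connected through common edges shows that its third cumulant is $\cO(n^3p^3(1+np^2)^2)$. Theorem \ref{thm:monotone} therefore gives the rate $(np)^{-3/2}+(n^2p)^{-1/2}$. This rate is known from \cite{Rol,PS}, but was not reached by the second-order Poincar\'e inequality in \cite{KRT}.

\medskip

Next, let $V_{n,d}$ be the \emph{number of vertices of degree $d$} in $G(n,p)$. Berry-Esseen bounds of the right order were proved in \cite{Kor} for $d=0$ and in \cite{Gol} for fixed $d$ and $p$ of order $1/n$. The bounds in \cite[Theorem 1.3]{KRT} and \cite[Theorem 1.3]{ERTZ} require fixed $d$ and bounded $np$. For $d\ge2$ they miss part of the range of asymptotic normality even then, as pointed out in \cite{ERTZ}. The following result covers all parameters.

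\begin{theorem}\label{thm:degrees}
Let $n\ge2$, $p\in(0,1)$, $d\in\{0,\dots,n-1\}$ and $\sigma^2:=\Var[V_{n,d}]$. Then
\[
\frac{c}{1+\sigma}\le d_K\Big(\frac{V_{n,d}-\E[V_{n,d}]}{\sigma},N\Big)\le\frac{C}{1+\sigma}\,.
\]
\end{theorem}

Finally, the method extends to \emph{general product spaces} and to the \emph{Poisson space}. For a function $F$ of independent random elements $X_1,\dots,X_n$, let $\Delta_kF$ be the change of $F$ when $X_k$ is replaced by an independent copy, as in \cite{Cha08,LRP}. For $k\ne\ell$, let $\Delta_\ell\Delta_kF$ be the iterated difference.

\begin{theorem}\label{thm:other}
Let $\eps\in(0,1]$, $r:=2+\eps$, and let $F$ have mean zero and variance one.
\begin{itemize}
\item[(a)] If $F$ is a measurable function of independent random elements $X_1,\dots,X_n$, then
\[
d_K(F,N)\le C\Big(\sum_k\|\Delta_kF\|_r^r+\sum_{k\ne\ell}\|\Delta_\ell F\|_r^\eps\,\|\Delta_kF\|_r\,\|\Delta_\ell\Delta_kF\|_r\Big)\,.
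\]
\item[(b)] Let $F$ be a functional of a Poisson process $\eta$ with $\sigma$-finite intensity $\lambda$. Put $\partial_xF:=F(\eta+\delta_x)-F(\eta)$ and assume that $\int\|\partial_xF\|_2^2\,\lambda(dx)<\infty$. Then
\[
d_K(F,N)\le C\int\|\partial_yF\|_r^\eps\Big(\|\partial_yF\|_r^2+\int\|\partial_y\partial_xF\|_r\big(\|\partial_xF\|_r+\|\partial_y\partial_xF\|_r\big)\lambda(dx)\Big)\lambda(dy)\,.
\]
Moreover, \eqref{eq:fourth} holds with the weighted sums replaced by $\lambda$-integrals.
\end{itemize}
\end{theorem}

The last statement says that the three-term Wasserstein bound of \cite[Theorem 1.1]{LPS} is also, up to a constant, a Kolmogorov bound. Part (b) also bears on a question of Trauthwein \cite[Section 1.2]{Tra}. Suppose that a Poisson functional $G$ on a space of measure $t$ has variance of order $t$, and that $\|\partial_yG\|_r$ and $\int(\|\partial_y\partial_xG\|_r+\|\partial_y\partial_xG\|_r^2)\lambda(dx)$ are uniformly bounded. The inequalities of \cite{Tra} then give the rate $t^{-\eps/(2+\eps)}$, and it is asked there whether this speed is optimal. In this situation it is not: part (b) gives $t^{-\eps/2}$, as for sums of independent random variables.

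\medskip

Section \ref{sec:prelim} recalls the required facts on discrete Malliavin calculus and Stein's equation. The abstract bound is proved in Section \ref{sec:stein}, and \eqref{eq:third} and \eqref{eq:fourth} are deduced from it in Section \ref{sec:main}. Theorems \ref{thm:monotone} and \ref{thm:degrees} are proved in Section \ref{sec:graphs}, and Theorem \ref{thm:other} in Section \ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set-up}
We realize $X=(X_k)_{k\in\N}$ as the coordinate process on $\{-1,1\}^\N$ and put $Y_k:=(X_k-p_k+q_k)/(2\sqrt{\lambda_k})$. The products $Y_I:=\prod_{k\in I}Y_k$ over finite sets $I\subset\N$ form an orthonormal basis of $L^2$, and we write $\widehat G(I):=\E[GY_I]$. We say that $G\in L^2$ belongs to $\mathrm{dom}(D)$ if $\sum_k\lambda_k\|\partial_kG\|_2^2<\infty$.

\subsection{Malliavin calculus}
The Ornstein-Uhlenbeck semigroup and the pseudo-inverse of its generator are defined by $P_tY_I=e^{-|I|t}Y_I$, by $L^{-1}Y_I=-Y_I/|I|$ for $I\neq\emptyset$, and by $L^{-1}1=0$. For $G,H\in L^2$,
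\begin{equation}\label{eq:cov}
\Cov(G,H)=\sum_k\lambda_k\,\E[\partial_kG\,(-\partial_kL^{-1}H)]\,,
\end{equation}
because the $k$th term equals $\sum_{I\ni k}\widehat G(I)\widehat H(I)/|I|$. In the same way,
\begin{equation}\label{eq:poincare}
\sum_k\lambda_k\|\partial_kL^{-1}G\|_2^2\le\Var[G]\le\sum_k\lambda_k\|\partial_kG\|_2^2\,.
\end{equation}
The second inequality extends to $G\in L^1$ by truncation. Checking on the basis also gives
\begin{equation}\label{eq:mehler}
-\partial_kL^{-1}G=\int_0^\infty e^{-t}P_t\partial_kG\,dt\,,\qquad-\partial_\ell\partial_kL^{-1}G=\int_0^\infty e^{-2t}P_t\partial_\ell\partial_kG\,dt\,.
\end{equation}
By Mehler's formula \cite[Proposition 3.1]{KRT}, $P_tG=\E[G(X^t)\,|\,X]$ for a sequence $X^t$ with the same law as $X$. Hence $P_t$ preserves positivity, and for $r\ge1$,
\begin{equation}\label{eq:contraction}
\|\partial_kL^{-1}G\|_r\le\|\partial_kG\|_r\,,\qquad\|\partial_\ell\partial_kL^{-1}G\|_r\le\|\partial_\ell\partial_kG\|_r\,.
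\end{equation}

\subsection{Stein's equation}
Let $f_y$ be the bounded solution of $f'(x)-xf(x)=\1_{\{x\le y\}}-\Phi(y)$. Then $|f_y|\le1$, $|f_y'|\le1$, and $xf_y(x)$ increases continuously from $\Phi(y)-1$ to $\Phi(y)$, see \cite[Lemmas 2.2 and 2.3]{CGS}. This monotonicity is also the key to \cite{SZ,ERTZ}. It implies that $f_y'(x)=\int\1_{\{x\le z\}}\nu_y(dz)$ for a signed measure $\nu_y$ with $|\nu_y|(\R)\le2$. For $\delta>0$ put
\[
h_{y,\delta}(x):=\int_0^1\1_{\{x+\delta u\le y\}}\,du\,,\qquad f_{y,\delta}(x):=\int_0^1f_y(x+\delta u)\,du\,.
\]
Then $\1_{\{x\le y-\delta\}}\le h_{y,\delta}(x)\le\1_{\{x\le y\}}$. The function $f_{y,\delta}$ is bounded by $1$, is $1$-Lipschitz in $x$ and in $\delta$, and satisfies
\begin{equation}\label{eq:stein}
f_{y,\delta}'=\int h_{z,\delta}\,\nu_y(dz)\,,\qquad\big|f_{y,\delta}'(x)-xf_{y,\delta}(x)-h_{y,\delta}(x)+\Phi(y)\big|\le\delta\,.
\end{equation}
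Moreover,
\begin{equation}\label{eq:ramp}
|h_{z,\delta}(x')-h_{z,\delta}(x)|\le\min\{1,a/\delta\}\,\1_{\{|x-z|\le a+\delta\}}\qquad\text{if }|x'-x|\le a\,.
\end{equation}

\section{Stein's method with random test functions}\label{sec:stein}

We work in a setting that covers all three types of input. Let $(\Omega,\mathcal F,P)$ be a probability space and $(K,\lambda)$ a $\sigma$-finite measure space. Let $(k,\omega)\mapsto S_k\omega\in\Omega$ be a measurable map under which preimages of $P$-null sets are $\lambda\otimes P$-null, and put $\nabla_kG:=G\circ S_k-G$.

Fix $F$ with mean zero and variance one, and put $\alpha_k:=\nabla_kF$. We assume that $(\beta_k)_{k\in K}$ is a measurable process with $\E\int|\alpha_k\beta_k|\,\lambda(dk)<\infty$ such that
\begin{equation}\label{eq:ibp}
\E[FG]=\E\int\beta_k\,\nabla_kG\,\lambda(dk)
\end{equation}
for all bounded $G$ with $\beta\,\nabla G\in L^1(\lambda\otimes P)$. By truncation and dominated convergence, \eqref{eq:ibp} extends to all $G\in L^2$ with $\beta\,\nabla G\in L^1(\lambda\otimes P)$. Define
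\[
s_k:=\min\{|\alpha_k|,1\}\,,\qquad\Gamma:=\int\alpha_k\beta_k\,\lambda(dk)\,,\qquad T:=\int|\alpha_k\beta_k|\,s_k\,\lambda(dk)\,.
\]
The choice $G=F$ shows that $\E[\Gamma]=1$, and hence $\E[T]>0$. Finally, let $(W_\ell)_{\ell\in K}$ be a measurable process such that, outside a $\lambda\otimes P$-null set,
\begin{equation}\label{eq:W}
|\nabla_\ell\Gamma|\le W_\ell\qquad\text{and}\qquad\Big|\nabla_\ell\int\psi(|\alpha_k|)\,|\beta_k|\,\lambda(dk)\Big|\le W_\ell
\end{equation}
simultaneously for all $1$-Lipschitz functions $\psi$ with $\psi(0)=0$. In particular, $|\nabla_\ell T|\le2W_\ell$.

\begin{proposition}\label{prop:abstract}
In this setting $d_K(F,N)\le C\cE$, where $\cE:=\cE_1+\cE_2+\cE_3$,
\[
\cE_1:=\sup_g\big|\E[(\Gamma-1)g(F)]\big|\,,\qquad\cE_2:=\E[T]\,,\qquad\cE_3:=\E\int|\beta_\ell|\min\{W_\ell,W_\ell^{1/2}\}\,\lambda(d\ell)\,,
\]
and the supremum is over all $1$-Lipschitz functions $g:\R\to[-1,1]$.
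\end{proposition}

Two ingredients of the proof are familiar. One is the use of a concentration inequality within Stein's method, as in \cite{CS,CR}. The other is a second application of Stein's equation to the error term, as in \cite{NP}. What allows us to avoid fourth moments is that the test functions, and even the smoothing parameter $\delta$, depend on $\omega$. The cost of this dependence is $\cE_3$, and no variance of $\Gamma$ or $T$ is needed.

For the rest of this section we may assume that $\cE\le1$. We call a measurable function $\varphi:\R\times\Omega\to\R$ \emph{admissible} if it is continuously differentiable in $x$ and
\[
|\varphi(x)|\le C(1+|x|)\,,\qquad|\varphi'(x)|\le C\,,\qquad\sup_x|\varphi(x,S_\ell\omega)-\varphi(x,\omega)|\le C\min\{W_\ell,W_\ell^{1/2}\}\,.
\]
If $|\varphi|\le C$, it suffices to verify the last condition with $CW_\ell$ on the right. Put
\[
\cA\varphi(x):=\int\beta_k\,\big(\varphi(x+\alpha_k)-\varphi(x)\big)\,\lambda(dk)\,,
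\]
where all terms are evaluated at the same $\omega$. The mean value theorem gives
\begin{equation}\label{eq:taylor}
|\cA\varphi(x)-\Gamma\varphi'(x)|\le\int|\alpha_k\beta_k|\sup_{|x'-x|\le|\alpha_k|}|\varphi'(x')-\varphi'(x)|\,\lambda(dk)\,.
\end{equation}

\begin{lemma}\label{lem:frozen}
If $\varphi$ is admissible, then $\E[\cA\varphi(F)-F\varphi(F)]=\cO(\cE)$. If in addition $\varphi'$ is $C$-Lipschitz in $x$, then $\E[\Gamma\varphi'(F)-F\varphi(F)]=\cO(\cE)$.
\end{lemma}

\begin{proof}
The random variable $G(\omega):=\varphi(F(\omega),\omega)$ is square integrable, and
\[
\nabla_\ell G=\big(\varphi(F+\alpha_\ell,\omega)-\varphi(F,\omega)\big)+\big(\varphi(F+\alpha_\ell,S_\ell\omega)-\varphi(F+\alpha_\ell,\omega)\big)\,.
\]
After multiplication by $\beta_\ell$ both brackets are integrable. In \eqref{eq:ibp} the first contributes $\E[\cA\varphi(F)]$ and the second $\cO(\cE_3)$. Under the additional assumption, the right-hand side of \eqref{eq:taylor} is at most $CT$.
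\end{proof}

We show next that $\Gamma$ is close to $1$. The idea is that $F$ is approximately distributed both like $N$ and like a Gaussian mixture with random variance $\Gamma$, so the mixture must be almost trivial. Let $\Psi(t):=\min\{t^2,|t|\}$.

\begin{lemma}\label{lem:gamma}
We have $\E[\Psi(\Gamma-1)]=\cO(\cE)$.
\end{lemma}

\begin{proof}
We first deal with large negative values of $\Gamma$. Let $\Gamma_-:=\max\{-\Gamma,0\}$, $R:=\sqrt{1+\Gamma_-}$ and
\[
\varphi(x):=\frac{(R-1)x}{R+|x|}\,.
\]
Then $|\varphi(x)|\le|x|$, $|\varphi'|\le1$, and $\varphi'$ is $2$-Lipschitz. Moreover, $\varphi$ is $1$-Lipschitz in $R\ge1$ and $|\nabla_\ell R|\le\min\{W_\ell,W_\ell^{1/2}\}$. So $\varphi$ is admissible. It vanishes if $\Gamma\ge0$. With $t:=|F|/R$, and since $R^2\ge\Gamma_-$,
\[
F\varphi(F)-\Gamma\varphi'(F)=\Big(1-\frac1R\Big)\Big(\frac{R^2t^2}{1+t}+\frac{\Gamma_-}{(1+t)^2}\Big)\ge\Big(1-\frac1R\Big)\frac{\Gamma_-}4\ge c\,\Gamma_-\1_{\{\Gamma\le-1\}}\,.
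\]
By Lemma \ref{lem:frozen}, $\widetilde\Gamma:=\max\{\Gamma,-1\}$ therefore satisfies
\begin{equation}\label{eq:tilde}
\E|\widetilde\Gamma-\Gamma|=\cO(\cE)\,.
\end{equation}

For $\gamma\ge-1$ let $\varphi_\gamma(x):=\int_0^1\sin(ux)\,e^{-\gamma(1-u^2)/2}\,du$. This function, its first two derivatives in $x$ and its derivative in $\gamma$ are uniformly bounded, and
\[
\gamma\varphi_\gamma'(x)-x\varphi_\gamma(x)=\int_0^1\frac{d}{du}\Big(\cos(ux)\,e^{-\gamma(1-u^2)/2}\Big)du=\cos x-e^{-\gamma/2}\,.
\]
Applying Lemma \ref{lem:frozen} to $\varphi_{\widetilde\Gamma}$ and to $\varphi_1$, we obtain
\begin{align*}
\E[\cos F-e^{-\widetilde\Gamma/2}]&=\E[(\widetilde\Gamma-\Gamma)\varphi_{\widetilde\Gamma}'(F)]+\cO(\cE)=\cO(\cE)\,,\\
\E[\cos F-e^{-1/2}]&=\E[(1-\Gamma)\varphi_1'(F)]+\cO(\cE)=\cO(\cE)\,,
\end{align*}
by \eqref{eq:tilde} and by the definition of $\cE_1$, respectively. Since also $\E[\widetilde\Gamma-1]=\cO(\cE)$, it follows that
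\[
\E\big[e^{-\widetilde\Gamma/2}-e^{-1/2}+\tfrac12e^{-1/2}(\widetilde\Gamma-1)\big]=\cO(\cE)\,.
\]
The integrand is a convex function of $\widetilde\Gamma$. It vanishes together with its derivative at $1$ and has positive second derivative there, so it is at least $c\,\Psi(\widetilde\Gamma-1)$. Finally, $\Psi(\Gamma-1)=\Psi(\widetilde\Gamma-1)+|\widetilde\Gamma-\Gamma|$.
\end{proof}

We now fix the random smoothing parameter and a cut-off,
\[
\delta:=100\,T+\cE\,,\qquad\chi:=\chi_0(\Gamma,T)\,.
\]
Here $\chi_0$ is a fixed Lipschitz function with values in $[0,1]$, chosen so that $\chi=1$ if $|\Gamma-1|\le1/4$ and $T\le1/200$, and $\chi=0$ if $|\Gamma-1|\ge1/2$ or $T\ge1/100$. Note that $\E[\delta]=\cO(\cE)$, and that $\delta\le2$ on $\{\chi>0\}$. Define
\[
\kappa(s,x):=\frac{s(s+\delta)}{(s+\delta+|x|)^2}\,,\qquad Q(x):=\int|\alpha_k\beta_k|\,\frac{s_kx}{s_k+\delta+|x|}\,\lambda(dk)\,.
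\]
Then $|Q|\le T$ and
\begin{equation}\label{eq:Q}
0\le Q'(x)=\int|\alpha_k\beta_k|\,\kappa(s_k,x)\,\lambda(dk)\le\frac T\delta\le\frac1{100}\,.
\end{equation}
The following concentration inequality controls the jumps that can carry $F$ across a level $y$.

\begin{lemma}\label{lem:conc}
Uniformly in $y\in\R$, we have $\E[\chi\,Q'(F-y)]=\cO(\cE)$.
\end{lemma}

\begin{proof}
We claim that on $\{\chi>0\}$, for $|x'-x|\le a$ and $s:=\min\{a,1\}$,
\begin{equation}\label{eq:self}
|Q'(x')-Q'(x)|\le16\,\frac s\delta\,Q'(x)+\frac{9\kappa(s,x)+s}{100}\,.
\end{equation}
Suppose first that $a\le(\delta+|x|)/2$. For $x''$ between $x$ and $x'$ we have $s_k+\delta+|x''|\ge(s_k+\delta+|x|)/2$. So the derivative of $\kappa(s_k,\cdot)$ at $x''\neq0$ is at most $16\kappa(s_k,x)/(\delta+|x|)$ in absolute value. Since $a/(\delta+|x|)\le\min\{a/\delta,1/2\}\le s/\delta$, the first term on the right of \eqref{eq:self} suffices. Suppose next that $a>(\delta+|x|)/2$. The left-hand side is at most $1/100$ by \eqref{eq:Q}. Either $s=1$, or $s+\delta+|x|<3s$ and hence $\kappa(s,x)\ge1/9$. This proves \eqref{eq:self}.

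By \eqref{eq:taylor}, \eqref{eq:Q} and \eqref{eq:self}, we have $|\cA Q-\Gamma Q'|\le(\frac{16}{100}+\frac9{100})Q'+T$ on $\{\chi>0\}$. As $\Gamma\ge1/2$ there,
\begin{equation}\label{eq:lower}
\cA Q(x)\ge\tfrac14Q'(x)-T\qquad\text{on }\{\chi>0\}\,.
\end{equation}

Fix a smooth function $\theta:\R\to[-1,1]$ with $\theta(x)=\operatorname{sign}(x)$ for $|x|\ge1$, and put
\[
H(x):=Q(x-y)-T\theta(x)\,,\qquad\varphi(x):=\chi H(x)\,.
\]
We check that $\varphi$ is admissible. Both $\varphi$ and $\varphi'$ are bounded. To compare $Q(x)$ at $\omega$ and at $S_\ell\omega$, start from the point with the smaller value of $\delta$ and raise $\delta$ to the larger value, keeping $\alpha$ and $\beta$ fixed. The derivative of $Q(x)$ in $\delta$ stays below $T/\delta\le1/100$ in absolute value, so this changes $Q(x)$ by at most $|\nabla_\ell T|$. For fixed $\delta$ and $x$, the function
\[
a\mapsto\frac{a\min\{a,1\}\,x}{\min\{a,1\}+\delta+|x|}
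\]
is $2$-Lipschitz on $[0,\infty)$ and vanishes at $0$. By \eqref{eq:W} the remaining change is at most $2W_\ell$. Thus $|\nabla_\ell H(x)|\le6W_\ell$. If $\nabla_\ell\varphi(x)\ne0$, then $\chi>0$ at one of the two points, and there $|H|\le2T\le1$. Hence $|\nabla_\ell\varphi(x)|\le|\nabla_\ell\chi|+|\nabla_\ell H(x)|\le CW_\ell$, as required.

Since $|Q|\le T$, we have $x\varphi(x)\le0$ for $|x|\ge1$ and $x\varphi(x)\le2T$ otherwise. By \eqref{eq:taylor}, $|\cA\theta|\le C$ on $\{\chi>0\}$. Together with \eqref{eq:lower} this gives
\[
\cA\varphi(F)-F\varphi(F)\ge\tfrac14\chi\,Q'(F-y)-CT\,,
\]
and the assertion follows from Lemma \ref{lem:frozen}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:abstract}]
Let $U$ be either $\chi$ or $\chi(1-\Gamma)$. Then $|U|\le\chi$, and $U$ and $\delta$ are Lipschitz functions of $(\Gamma,T)$. Therefore $\varphi:=Uf_{y,\delta}$ is admissible.

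With $s=\min\{a,1\}$, the right-hand side of \eqref{eq:ramp} is at most $8\kappa(s,x-z)+s$. This is clear for $a\ge1$. For $a<1$ we have $\min\{1,a/\delta\}\le2a/(a+\delta)$, while $\kappa(a,x-z)\ge a/(4(a+\delta))$ if $|x-z|\le a+\delta$. Hence \eqref{eq:stein}, \eqref{eq:taylor} and Lemma \ref{lem:conc} yield
\[
\E|\cA\varphi(F)-\Gamma\varphi'(F)|\le\int\E\big[\chi\,(8Q'(F-z)+T)\big]\,|\nu_y|(dz)=\cO(\cE)\,.
\]
Combining this with Lemma \ref{lem:frozen}, the inequality in \eqref{eq:stein} and $\E[\delta]=\cO(\cE)$, we obtain
\begin{equation}\label{eq:iterate}
\E\big[U\,(h_{y,\delta}(F)-\Phi(y))\big]=\E\big[U(1-\Gamma)f_{y,\delta}'(F)\big]+\cO(\cE)
\end{equation}
uniformly in $y$.

By the definition of $\chi$, we have $(1-\chi)(1+|1-\Gamma|)\le C(\Psi(\Gamma-1)+T)$. Lemma \ref{lem:gamma} and $\E[\Gamma]=1$ thus show that $\E[1-\chi]$ and $\E[\chi(1-\Gamma)]$ are $\cO(\cE)$.

Take $U=\chi(1-\Gamma)$ in \eqref{eq:iterate}. The right-hand side is $\cO(\cE)$ because $\chi(1-\Gamma)^2\le\Psi(\Gamma-1)$. So $\E[\chi(1-\Gamma)h_{z,\delta}(F)]=\cO(\cE)$ uniformly in $z$. Integration with respect to $\nu_y$ gives $\E[\chi(1-\Gamma)f_{y,\delta}'(F)]=\cO(\cE)$. Now take $U=\chi$ in \eqref{eq:iterate} to conclude that
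\[
P(F\le y)\ge\E[h_{y,\delta}(F)]\ge\Phi(y)-C\cE\,.
\]
Replacing $(F,\alpha,\beta)$ by $(-F,-\alpha,-\beta)$ preserves all assumptions and the value of $\cE$. Hence also $P(F<y)\le\Phi(y)+C\cE$ for all $y$. Since $\Phi$ is continuous, the proof is complete.
\end{proof}

\section{A general Berry-Esseen bound}\label{sec:main}

We return to Rademacher sequences and prove our main result. The case $\eps=1$ of part (a) is \eqref{eq:third}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every Rademacher functional $F$ with $\E[F]=0$ and $\E[F^2]=1$.
\begin{itemize}
\item[(a)] For $\eps\in(0,1]$ and $r:=2+\eps$,
\[
d_K(F,N)\le C\sum_\ell\lambda_\ell\|\partial_\ell F\|_r^\eps\Big(\|\partial_\ell F\|_r^2+\sum_k\lambda_k\|\partial_\ell\partial_kF\|_r\big(\|\partial_kF\|_r+\|\partial_\ell\partial_kF\|_r\big)\Big)\,.
\]
\item[(b)] If $F\in\mathrm{dom}(D)$, then $d_K(F,N)\le C\big(\sqrt{B_1}+\sqrt{B_2}+\min\{A,\sqrt{B_3}\}\big)$.
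\end{itemize}
\end{theorem}

\begin{proof}
Let $F\in\mathrm{dom}(D)$. Take $K=\N$ with weights $\lambda_k$, and let $S_k$ change the sign of the $k$th coordinate, so that $\nabla_k=-X_k\partial_k$. Put
\[
a_k:=\partial_kF\,,\qquad b_k:=-\partial_kL^{-1}F\,,\qquad\beta_k:=-X_kb_k\,.
\]
Then \eqref{eq:ibp} follows from \eqref{eq:cov}, and $\Gamma=\sum_k\lambda_ka_kb_k$. By \eqref{eq:poincare} we have $\sum_k\lambda_k\E[b_k^2]\le1$, and so $\sum_k\lambda_k\E|a_kb_k|<\infty$. A termwise estimate shows that \eqref{eq:W} holds with
\begin{equation}\label{eq:Wrad}
W_\ell:=\sum_k\lambda_k\big(|\partial_\ell a_k|\,|b_k|+|a_k|\,|\partial_\ell b_k|+|\partial_\ell a_k|\,|\partial_\ell b_k|\big)\,.
\end{equation}

(a) We may assume that $F$ depends on finitely many coordinates. Indeed, the functionals $\E[F\,|\,X_1,\dots,X_n]$ converge to $F$ in $L^2$, and conditioning does not increase any of the norms in the bound. The general case thus follows by normalizing and letting $n\to\infty$.

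Put $v_\ell:=\|a_\ell\|_r$ and $w_\ell:=\|W_\ell\|_{r/2}$. By the inequalities of Minkowski and H\"older and by \eqref{eq:contraction},
\begin{equation}\label{eq:w}
w_\ell\le\sum_k\lambda_k\big(2v_k\|\partial_\ell\partial_kF\|_r+\|\partial_\ell\partial_kF\|_r^2\big)\,.
\end{equation}
For $g$ as in the definition of $\cE_1$ we have $|\partial_\ell g(F)|\le\min\{2,|a_\ell|\}\le2|a_\ell|^\eps$. We apply \eqref{eq:cov} to $g(F)$ and $\Gamma$, then H\"older's inequality with exponents $r/\eps$ and $r/2$, and then \eqref{eq:contraction}. This gives
\begin{equation}\label{eq:E1}
\cE_1\le2\sum_\ell\lambda_\ell\,v_\ell^\eps\,\|\partial_\ell\Gamma\|_{r/2}\le2\sum_\ell\lambda_\ell\,v_\ell^\eps w_\ell\,.
\end{equation}
Again by H\"older's inequality and \eqref{eq:contraction},
\begin{align}
\cE_2&\le\sum_\ell\lambda_\ell\,\E[|a_\ell|^{1+\eps}|b_\ell|]\le\sum_\ell\lambda_\ell\,v_\ell^{2+\eps}\,,\label{eq:E2}\\
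\cE_3&\le\sum_\ell\lambda_\ell\,\E\big[|b_\ell|W_\ell^{(1+\eps)/2}\big]\le\sum_\ell\lambda_\ell\,v_\ell\,w_\ell^{(1+\eps)/2}\le\sum_\ell\lambda_\ell\,v_\ell^\eps(v_\ell^2+w_\ell)\,.\label{eq:E3}
\end{align}
Proposition \ref{prop:abstract} and \eqref{eq:w} now yield (a).

(b) Let $M^2:=\sum_\ell\lambda_\ell\E[W_\ell^2]$. By \eqref{eq:poincare}, $\cE_1\le\sqrt{\Var[\Gamma]}\le M$. Since $\sum_k\lambda_k\E[b_k^2]\le1$, the Cauchy-Schwarz inequality gives $\cE_3\le M$ and $\cE_2\le\sqrt{B_3}$. Moreover, $\cE_2\le A$ as in \eqref{eq:E2}.

It remains to estimate $M$, which is done as in the proof of \cite[Theorem 4.1]{KRT}. By \eqref{eq:mehler} and Mehler's formula, $b_k=\E[a_k(X')\,|\,X]$ and $\partial_\ell b_k=\frac12\E[(\partial_\ell a_k)(X'')\,|\,X]$. Here $X'$ and $X''$ have the law of $X$ and do not depend on $k$ or $\ell$. By Jensen's inequality,
\[
\sum_\ell\lambda_\ell\,\E\Big[\Big(\sum_k\lambda_k|\partial_\ell a_k|\,|b_k|\Big)^2\Big]\le\sum_\ell\lambda_\ell\,\E\Big[\Big(\sum_k\lambda_k|(\partial_\ell a_k)(X)|\,|a_k(X')|\Big)^2\Big]\le B_1\,,
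\]
where the last step follows by expanding the square and using the Cauchy-Schwarz inequality. In the same way, the other two terms of \eqref{eq:Wrad} contribute at most $B_1/4$ and $B_2/4$. Thus $M^2\le\frac{15}4B_1+\frac34B_2$, and (b) follows from Proposition \ref{prop:abstract}.
\end{proof}

\section{Application to monotone functionals and random graphs\\ and proof of Theorems \ref{thm:monotone} and \ref{thm:degrees}}\label{sec:graphs}

We keep the notation $a_k$, $b_k$ and $\Gamma$ of the previous section.

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
The functionals $\E[F\,|\,X_1,\dots,X_n]$ are increasing and supermodular and converge to $F$ in $L^3$. Their Lyapunov sums are at most $A$. So we may assume that $F$ depends on finitely many coordinates.

By \eqref{eq:mehler}, all of $a_k$, $b_k$, $\partial_\ell a_k$ and $\partial_\ell b_k$ are non-negative. If $0\le a\le a'$, $0\le b\le b'$, and $\psi$ is $1$-Lipschitz with $\psi(0)=0$, then
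\[
|\psi(a')b'-\psi(a)b|\le(a'-a)b'+a(b'-b)=a'b'-ab\,.
\]
Therefore \eqref{eq:W} holds with $W_\ell:=\partial_\ell\Gamma\ge0$. By \eqref{eq:mehler}, also $-\partial_\ell L^{-1}\Gamma\ge0$. Using \eqref{eq:cov} and $|\partial_\ell g(F)|\le a_\ell$, we find that
\[
\cE_1\le\sum_\ell\lambda_\ell\,\E[a_\ell(-\partial_\ell L^{-1}\Gamma)]=\E[F\Gamma]\,,\qquad\cE_3\le\sum_\ell\lambda_\ell\,\E[b_\ell\,\partial_\ell\Gamma]=\E[F\Gamma]\,.
\]
In particular, $\E[F\Gamma]\ge0$. With $J:=\sum_k\lambda_k\E[a_k^2b_k]\le A$, we have shown that $\cE\le2\E[F\Gamma]+J$.

On the other hand,
\[
\partial_k(F^2)=a_k(F_k^++F_k^-)=2a_k(p_kF_k^++q_kF_k^-)+(q_k-p_k)a_k^2\,.
\]
Since $a_kb_k$ does not depend on $X_k$, \eqref{eq:cov} gives
\[
\E[F^3]=\sum_k\lambda_k\E[b_k\,\partial_k(F^2)]=2\E[F\Gamma]+\sum_k\lambda_k(q_k-p_k)\E[a_k^2b_k]\,.
\]
Hence $\cE\le\E[F^3]+2A$ in general, and $(1-2\bar p)\cE\le\E[F^3]$ if all $p_k\le\bar p<1/2$. Both assertions follow from Proposition \ref{prop:abstract}.
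\end{proof}

The discrete gradients of degree counts are bounded. In this case a constant smoothing parameter suffices, and Lemma \ref{lem:conc} can be replaced by a standard recursive argument, cf.\ \cite{RR}.

\begin{lemma}\label{lem:bounded}
Let $F$ depend on finitely many coordinates, with $\E[F]=0$ and $\E[F^2]=1$. Suppose that $|a_k|\le a$ for a constant $a$ and all $k$, and that $\Gamma^*\ge\sum_k\lambda_k|a_kb_k|$. Then
\[
d_K(F,N)\le C\big(a\,\E[\Gamma^*]+\sqrt{\Var[\Gamma]}+\sqrt{\Var[\Gamma^*]}\,\big)\,.
\]
\end{lemma}

\begin{proof}
Let $\delta:=8a\E[\Gamma^*]\ge8a$. Since $f_{y,\delta}$ is not random, $\E[\cA f_{y,\delta}(F)]=\E[Ff_{y,\delta}(F)]$. By \eqref{eq:stein}, \eqref{eq:ramp} and \eqref{eq:taylor},
\[
d_K(F,N)\le\delta+\sup_y|\E[h_{y,\delta}(F)]-\Phi(y)|\le2\delta+\E|\Gamma-1|+\frac{2a}\delta\sup_z\E[\Gamma^*\1_{\{|F-z|\le2\delta\}}]\,.
\]
The last supremum is at most $\E[\Gamma^*](2\delta+2d_K(F,N))+\sqrt{\Var[\Gamma^*]}$. So $d_K(F,N)$ appears on the right with coefficient $1/2$ and can be absorbed.
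\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
By Chebyshev's inequality, the integer-valued variable $V_{n,d}$ has an atom of mass at least $3/(4(4\sigma+1))$. This gives the lower bound. For the upper bound we may assume that $p\le1/2$, by passing to the complement graph. Put $q:=1-p$, $m:=n-1$ and $\tau:=mpq$. Let $Z\sim\mathrm{Bin}(m,p)$ and $Z'\sim\mathrm{Bin}(m-1,p)$ have probability mass functions $\pi$ and $\pi'$, and put $s^2:=\pi(d)(1-\pi(d))$.

The Rademacher variables are now indexed by the edges of the complete graph. A set of at least two edges lies in the star of at most one vertex, and a single edge lies in exactly two stars. Expanding in the basis $(Y_I)$ and using symmetry, we get for every function $f$ that
\begin{equation}\label{eq:stars}
n\Var[f(Z)]\le\Var\Big[\sum_uf(\deg u)\Big]\le2n\Var[f(Z)]\,.
\end{equation}
In particular, $\sigma^2\ge ns^2$.

\smallskip
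\emph{Step 1: The gradients.} Let $Z_{uv}$ be the degree of $u$ without the edge $\{u,v\}$. Then $Z_{uv}$ and $Z_{vu}$ are independent copies of $Z'$. For $e=\{u,v\}$,
\[
\partial_e\1_{\{\deg u=d\}}=\xi(Z_{uv})\,,\qquad-\partial_eL^{-1}\1_{\{\deg u=d\}}=\zeta(Z_{uv})\,,
\]
where $\xi:=\1_{\{d-1\}}-\1_{\{d\}}$ and where a function $\zeta$ on $\{0,\dots,m-1\}$ exists by symmetry. Applying \eqref{eq:cov} with $G=\1_{\{\deg u>j\}}$ identifies it:
\begin{equation}\label{eq:zeta}
\tau\,\pi'(j)\,\zeta(j)=c_j:=\begin{cases}\pi(d)P(Z\le j)&\text{if }j<d\\-\pi(d)P(Z>j)&\text{if }j\ge d\,.\end{cases}
\end{equation}
Thus $\xi\zeta\ge0$. By \eqref{eq:cov} and \eqref{eq:poincare}, $\tau\E[(\xi\zeta)(Z')]=s^2$ and $\tau\E[\zeta(Z')^2]\le s^2$. Put
\[
\phi(i):=pq\big(i\,(\xi\zeta)(i-1)+(m-i)(\xi\zeta)(i)\big)\,,\qquad\Lambda(f,g):=pq\sum_{u\ne v}f(Z_{uv})g(Z_{vu})\,,
\]
where the sum runs over ordered pairs. For $F:=(V_{n,d}-\E[V_{n,d}])/\sigma$ we can apply Lemma \ref{lem:bounded} with $a=2/\sigma$ and
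\[
\sigma^2\Gamma=\sum_u\phi(\deg u)+\Lambda(\xi,\zeta)\,,\qquad\sigma^2\Gamma^*:=\sum_u\phi(\deg u)+\Lambda(|\xi|,|\zeta|)\,.
\]
It suffices to show that the three random variables on the right have means and variances of size $\cO(ns^2)$. Indeed, then $\E[\Gamma^*]\le C$, and both $\Var[\Gamma]$ and $\Var[\Gamma^*]$ are at most $C\sigma^{-2}$.

\smallskip
\emph{Step 2: The sum over vertices.} Log-concavity of $\pi$ gives $\pi(d)\pi(i)\le\pi(d-1)\pi(i+1)$ for $i<d$ and $\pi(d)\pi(i)\le\pi(d+1)\pi(i-1)$ for $i>d$. Summing over $i$, we see that $|c_j|\le\min\{\pi(j),\pi(j+1)\}$ for $j\in\{d-1,d\}$. Since
\[
\tau\pi'(j)=q(j+1)\pi(j+1)=p(m-j)\pi(j)\,,
\]
\eqref{eq:zeta} shows that $0\le\phi\le p+q=1$. Also $\E[\phi(Z)]=s^2$. By \eqref{eq:stars}, $\sum_u\phi(\deg u)$ has mean $ns^2$ and variance at most $2ns^2$.

\smallskip
\emph{Step 3: The sums over pairs.} In this step and the next, $\E f$ stands for $\E[f(Z')]$. We have $\E[\Lambda(f,g)]=n\tau\,\E f\,\E g$, and we claim that
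\begin{equation}\label{eq:pairs}
\Var[\Lambda(f,g)]\le Cn\tau^2\big((\E g)^2\,\E f^2+(\E f)^2\,\E g^2+m^{-1}\E f^2\,\E g^2\big)\,.
\end{equation}
Split $f$ and $g$ into their means and their centred parts $f_0$ and $g_0$. The sum $\sum_{v\ne u}f_0(Z_{uv})$ is a function of $\deg u$ with variance at most $m^2\E f^2$, and likewise for $g$. By \eqref{eq:stars}, this accounts for the first two terms of \eqref{eq:pairs}.

If $Y_I$ occurs in the expansion of $f_0(Z_{uv})g_0(Z_{vu})$, then every edge of $I$ contains exactly one of $u$ and $v$, and both vertices occur. A given $I$ has this property for at most $8$ ordered pairs. Indeed, one of the two vertices is an endpoint of the first edge of $I$, and the other is an endpoint of the first edge of $I$ that avoids it. Applying the Cauchy-Schwarz inequality to each coefficient gives
\[
\Var\Big[\sum_{u\ne v}f_0(Z_{uv})g_0(Z_{vu})\Big]\le8nm\,\E f^2\,\E g^2\,,
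\]
which proves \eqref{eq:pairs}.

\smallskip
\emph{Step 4: Binomial estimates.} Put $\rho:=\E|\xi|=\E\xi^2=\pi'(d-1)+\pi'(d)$ and $\mu:=\E|Z-d|$. Summing \eqref{eq:zeta} gives $\tau\E|\zeta|=\pi(d)\mu$. We claim that
\begin{equation}\label{eq:binomial}
\tau\rho^2\le C\,,\qquad\pi(d)\mu\le C\,,\qquad\rho\mu\le C(1-\pi(d))\,.
\end{equation}
Every non-degenerate binomial variable $B$ satisfies the standard estimate $P(B=j)\le C/\sqrt{\Var[B]}$, which gives the first inequality (the case $m=1$ is trivial). The law of $B$ is unimodal with a mode within distance $1$ of its mean, so $P(B=j)\,|j-\E[B]|\le1$. Consequently, $P(B=j)\,\E|B-j|\le C$. This gives the second inequality. It also gives $\rho\mu\le C$, because $\mu\le\E|Z'-j|+1$ for $j\in\{d-1,d\}$.

The third inequality follows if $\pi(d)\le1/2$. This is the case for $d=m$, as $p\le1/2$. It is also the case for $1\le d<m$, where $\pi(d-1)\pi(d+1)\ge\pi(d)^2/4$ and hence $\pi(d-1)+\pi(d+1)\ge\pi(d)$. If $d=0$ and $\pi(0)>1/2$, then $\mu=mp<1$ and $1-\pi(0)\ge1-e^{-mp}\ge\mu/2$. This proves \eqref{eq:binomial}.

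It follows that
\begin{alignat*}{2}
\tau\,\E|\xi|\,\E|\zeta|&=\rho\,\pi(d)\mu\le Cs^2\,,\qquad&\tau^2(\E|\zeta|)^2\,\E\xi^2&=\rho\,\pi(d)^2\mu^2\le Cs^2\,,\\
\tau^2(\E|\xi|)^2\,\E\zeta^2&\le\tau\rho^2s^2\le Cs^2\,,\qquad&\tau^2m^{-1}\E\xi^2\,\E\zeta^2&\le s^2\,.
\end{alignat*}
By Step 3, the means and variances of $\Lambda(\xi,\zeta)$ and $\Lambda(|\xi|,|\zeta|)$ are $\cO(ns^2)$, as required.
\end{proof}

\section{Application to product and Poisson spaces\\ and proof of Theorem \ref{thm:other}}\label{sec:other}

In both settings we apply Proposition \ref{prop:abstract} with $\beta_k:=-\nabla_kL^{-1}F$, where $L$ is the respective Ornstein-Uhlenbeck generator, and with
\[
W_\ell:=\int\big(|\nabla_\ell\alpha_k|\,|\beta_k|+|\alpha_k|\,|\nabla_\ell\beta_k|+|\nabla_\ell\alpha_k|\,|\nabla_\ell\beta_k|\big)\,\lambda(dk)\,,
\]
which satisfies \eqref{eq:W}. The estimates \eqref{eq:w}--\eqref{eq:E3} rest only on the covariance identity \eqref{eq:cov} and the contraction property \eqref{eq:contraction}, so we have to verify their analogues. Since $\Gamma$ need not be square integrable, \eqref{eq:E1} is first derived for its truncations $\max\{-M,\min\{\Gamma,M\}\}$. These converge to $\Gamma$ in $L^1$, and their increments are still bounded by $W_\ell$.

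\begin{proof}[Proof of Theorem \ref{thm:other}]
(a) Let $\mu_k$ be the law of $X_k$. On the product space, let $S_{(k,x)}$ replace the $k$th coordinate by $x$, and let $\lambda:=\frac12\sum_k\delta_k\otimes\mu_k$. Write $\E_k$ for integration over the $k$th coordinate, and put $L:=\sum_k(\E_k-\mathrm{Id})$. For $G,H\in L^2$,
\[
-\E[G\,LH]=\frac12\sum_k\E[\Delta_kG\,\Delta_kH]\,,
\]
which gives the analogue of \eqref{eq:cov} and hence \eqref{eq:ibp}.

The semigroup is $P_t=\prod_k(e^{-t}\mathrm{Id}+(1-e^{-t})\E_k)$, and $-L^{-1}G=\int_0^\infty P_t(G-\E[G])\,dt$. We have $\Delta_kP_t=e^{-t}P_t^{(k)}\Delta_k$ and, for $k\ne\ell$, $\Delta_\ell\Delta_kP_t=e^{-2t}P_t^{(k,\ell)}\Delta_\ell\Delta_k$, where the superscripts indicate omitted factors. Therefore \eqref{eq:contraction} holds with $\Delta$ in place of $\partial$, the norms being taken jointly over $X$ and the resampled coordinates.

Put $v_k:=\|\Delta_kF\|_r$. For $k\ne\ell$ we have $\|\Delta_\ell\Delta_kF\|_r\le2v_k$. On the diagonal, $\nabla_{(\ell,y)}\nabla_{(\ell,x)}G=-\nabla_{(\ell,y)}G$. Hence the norm $w_\ell$ of $W_{(\ell,\cdot)}$ in $L^{r/2}(\mu_\ell\otimes P)$ satisfies
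\[
w_\ell\le2v_\ell^2+2\sum_{k\ne\ell}v_k\|\Delta_\ell\Delta_kF\|_r\,.
\]
Now \eqref{eq:E1}--\eqref{eq:E3}, with these joint norms and with $\lambda_\ell=1/2$, give $\cE\le C\sum_\ell v_\ell^\eps(v_\ell^2+w_\ell)$. This proves (a).

(b) Let $S_x\eta:=\eta+\delta_x$, so that $\nabla_x=\partial_x$. The condition on null sets follows from the Mecke formula. Let $G$ be bounded and $H\in L^2$, with chaos kernels $g_n$ and $h_n$. By the Fock space representation \cite{LP}, the $n$th kernel of a square-integrable functional is the expectation of its $n$th difference divided by $n!$. Thus $\partial_xG$ has the kernels $n\,g_n(x,\cdot)$, $n\ge1$, and
\[
\E[\partial_xG\,(-\partial_xL^{-1}H)]=\sum_{n\ge1}n!\,\langle g_n(x,\cdot),h_n(x,\cdot)\rangle
\]
for $\lambda$-almost all $x$. By the Cauchy-Schwarz inequality the series can be integrated termwise, and the result is $\Cov(G,H)$. This is the required form of \eqref{eq:cov}.

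The analogues of \eqref{eq:poincare}, \eqref{eq:mehler}, Mehler's formula and \eqref{eq:contraction} hold on the Poisson space, see \cite[Sections 2 and 3]{LPS}. There $X^t$ is obtained by keeping each point of $\eta$ with probability $e^{-t}$ and adding an independent Poisson process of intensity $(1-e^{-t})\lambda$. In particular, $\E\int\beta_x^2\,\lambda(dx)\le1$, so $\alpha\beta$ is integrable. The estimates \eqref{eq:w}--\eqref{eq:E3} and the proof of Theorem \ref{thm:main}(b) therefore apply with integrals in place of sums, and they yield the two assertions.
\end{proof}

\end{document}
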